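\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Av}{\mathop{\mathbb{E}}}

\begin{document}

\title[Weighted uniform distribution along primes]{A short proof of the Bergelson--Kolesnik--Son criterion for weighted uniform distribution along primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson, Kolesnik and Son characterized the subpolynomial Hardy field functions whose values at integers, or at primes, are uniformly distributed with respect to a given weight. We give a short proof of their theorem, including the unweighted case, which their argument takes as an input. One derivative test handles polynomial and non-polynomial phases alike, and one asymptotic formula handles the weights. The only non-elementary fact needed about primes is the Siegel--Walfisz theorem.
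\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short, self-contained proof of the main theorem of \cite{BKS25}, which is stated below as Theorem \ref{main}.

A \emph{Hardy field} is a field of germs at $+\infty$ of real functions which contains the derivative of each of its elements. We write $\mathbf U$ for the union of all Hardy fields and $\mathbf E$ for the intersection of the maximal ones. The notation $f\ll g$ means $f=O(|g|)$, and $f\prec g$ means $f/g\to0$. We call $u\in\mathbf U$ \emph{subpolynomial} if $u\ll x^K$ for some $K$.

The starting point of the subject is the following result. Boshernitzan \cite{Bos94} proved it for the integers, and Bergelson, Kolesnik and Son for the primes. It contains Rhin's theorem \cite{Rh} on polynomials at prime arguments. As usual, $p_n$ is the $n$-th prime.

\begin{Theorem}[Theorem 1.6 in \cite{BKS19}]\label{old}
Let $u\in\mathbf U$ be subpolynomial. Each of the sequences $(u(n))$ and $(u(p_n))$ is uniformly distributed $\bmod\,1$ if and only if $|u(x)-Q(x)|/\log x\to\infty$ for every $Q\in\mathbb Q[x]$.
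\end{Theorem}

Slower functions, such as $\log x$, call for weights. Throughout the paper we fix $W\in\mathbf E$ with $W(x)\to\infty$, and we assume that $w:=W'$ is positive and non-increasing.

\begin{Definition}
We call a real sequence $(x_n)$ \emph{$w(n)$-uniformly distributed $\bmod\,1$}, or \emph{$w$-u.d.}, if
\[
\frac1{W(N)}\sum_{n\le N}w(n)1_J(\{x_n\})\longrightarrow |J|\qquad\text{for every interval }J\subset[0,1).
\]
\end{Definition}

Finitely many terms have no effect here, so we ignore those at which a germ is undefined. For coprime $a,d\in\mathbb N$, let $p_n^{a,d}$ be the $n$-th prime among $d,\,a+d,\,2a+d,\dots$.

\begin{Theorem}[Theorem 1.6 in \cite{BKS25}]\label{main}
If $u\in\mathbf U$ is subpolynomial, then each of the following conditions implies all the others.
\begin{enumerate}
\item $(u(n))$ is $w$-u.d.
\item $(u(an+d))$ is $w$-u.d.\ for all $a,d\in\mathbb N$.
\item $(u(an+d))$ is $w$-u.d.\ for some $a,d\in\mathbb N$.
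\item $(u(p_n))$ is $w$-u.d.
\item $(u(p_n^{a,d}))$ is $w$-u.d.\ for all coprime $a,d\in\mathbb N$.
\item $(u(p_n^{a,d}))$ is $w$-u.d.\ for some coprime $a,d\in\mathbb N$.
\item $|u(x)-Q(x)|/\log W(x)\to\infty$ for every $Q\in\mathbb Q[x]$.
\end{enumerate}
\end{Theorem}

The proof in \cite{BKS25} combines Theorem \ref{old} with Tsuji's weighted Fej\'er theorem \cite{Tsu}, Niederreiter's theorem on monotone sequences \cite{N}, and several growth comparisons. Most of the difficulty lies in Theorem \ref{old}. Its proof in \cite{BKS19} sorts functions by growth type and develops differential inequalities and exponential sum estimates to cover these types. Weighted forms of Boshernitzan's criterion have since been studied by Reilly \cite{R} and by Bergelson and Reilly \cite[Theorem E]{BR}, but we know of no other proof of the statements about primes.

We use none of these results. Three observations make the proof short.
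\begin{enumerate}[(i)]
\item A single test (Lemma \ref{test}) bounds the linear, bilinear and complete exponential sums that occur. It tolerates an arbitrary periodic factor, so Dirichlet's approximation theorem brings polynomials within its scope. No separate estimate of Weyl, Vinogradov or Hua is needed.
\item Growth types can be avoided. For one large $K$, we ask whether $x(x^Ku^{(K)})'$ outgrows every power of $\log x$. If so, the test applies at once. If not, integration shows that $u$ is a polynomial up to an error bounded by a power of $\log x$.
\item One asymptotic formula (Lemma \ref{weights}) gives both directions of the weighted criterion, for all the sequences in (1)--(6) together.
\end{enumerate}

The underlying techniques are classical. Like \cite{BKS19}, we reach the primes through Vaughan's identity and the Siegel--Walfisz theorem. Lemma \ref{test} is a crude two-variable version of van der Corput's derivative tests \cite{GK}, proved with the Gowers--Cauchy--Schwarz inequality. Differencing a polynomial phase in both variables belongs to the method of Vinogradov and Hua (see \cite{Hua} and the appendix of \cite{LP}). Two devices are taken from \cite{BKS25}: replacing $p_n$ by a smooth function of $n$ inside a slowly growing phase, and the integration by parts that produces the denominator in Lemma \ref{weights}. The latter serves there for results other than the main theorem.

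Section \ref{prelim} contains the background, the derivative test and two consequences of it. Theorem \ref{main} is proved in Section \ref{proof}.

\section{Preliminaries}\label{prelim}

This section supplies the estimates used in the proof. We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\mathbb Z$. The symbols $\Lambda,\mu,\phi$ denote the functions of von Mangoldt, M\"obius and Euler, and $\Av$ denotes an average over a finite set. We put
\[
D_kg(x)=x^kg^{(k)}(x)\qquad(k\ge0).
\]
The operator $D_k$ multiplies $x^i$ by $i(i-1)\cdots(i-k+1)$. It is suited to bilinear sums because
\begin{equation}\label{mixed}
m^jn^k\,\partial_m^j\partial_n^k\big[g(mn)\big]=(D_jD_kg)(mn).
\end{equation}

\subsection{Hardy fields and some classical facts}

Every Hardy field lies in a maximal one. A maximal Hardy field contains $\mathbb R[x]$ and is closed under integration \cite{Bos81}, so it contains $\log x$ and $\log W$. An element of a Hardy field is eventually monotone, and hence has a limit in $[-\infty,\infty]$. Thus two elements $f,g$ of the same Hardy field satisfy $f\ll g$ or $g\prec f$. If $|g|\to\infty$, then L'Hospital's rule gives $\lim f/g=\lim f'/g'$. In particular,
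\begin{equation}\label{hospital}
\lim_{x\to\infty}xf'(x)=\lim_{x\to\infty}\frac{f(x)}{\log x}\qquad(f\in\mathbf U).
\end{equation}

\begin{Lemma}\label{hardy}
If $f\in\mathbf U$ is subpolynomial, then $D_kf\ll|f|+1$ for every $k$.
\end{Lemma}

\begin{proof}
Since $D_{k+1}=(D_1-k)D_k$, it is enough to take $k=1$. If $f$ is bounded, use \eqref{hospital}. Otherwise, L'Hospital's rule shows that the limit of $xf'/f$ equals that of $\log|f|/\log x$, which is finite.
\end{proof}

We also use four standard facts.
\begin{itemize}
\item \emph{Weyl's criterion} (see \cite{Tsu}). A sequence $(x_n)$ is $w$-u.d.\ if and only if $\sum_{n\le N}w(n)e(hx_n)=o(W(N))$ for every integer $h\ne0$.
\item \emph{Dirichlet's theorem.} Given $\alpha_1,\dots,\alpha_K\in\mathbb R$ and $V\ge1$, there is a positive integer $q\le(2V)^K$ with $\|q\alpha_i\|\le1/V$ for all $i$.
\item \emph{The Siegel--Walfisz theorem} \cite[Chapter 22]{Da}. For each $A>0$, uniformly in $q\le\log^Ax$ and $b\in\mathbb Z$,
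\[
\sum_{\substack{n\le x\\ n\equiv b\bmod q}}\Lambda(n)=1_{\gcd(b,q)=1}\,\frac{x}{\phi(q)}+O_A\Big(\frac{x}{\log^Ax}\Big).
\]
For fixed $q$, this gives the prime number theorem in arithmetic progressions.
\item \emph{Integration by parts.} If $v,g$ are real $C^1$ functions and $v$ is monotone, then
\begin{equation}\label{parts}
\int_{x_0}^{x_1}v\,g'\,e(g)\,dx\ll|v(x_0)|+|v(x_1)|.
\end{equation}
\end{itemize}

\subsection{A derivative test for linear and bilinear sums}

In the rest of this section, $K\in\mathbb N$ is fixed, $\psi:\mathbb Z\to\mathbb C$ has period $q$ and satisfies $|\psi|\le1$, and $g$ is a real $C^{2K+1}$ function on $[X,3X]$. Implied constants in conclusions depend only on $K$ and on the implied constants in the hypotheses.

\begin{Lemma}\label{test}
There is $c=c(K)\in(0,1)$ with the following property. Let $1\le k\le K$ and $0\le j\le k$. Let $M,R\ge1$, $N\ge qR$ and $X=MN$, and let $I\subset(X,2X]$ be an interval. Suppose that $G=D_jD_kg$ satisfies
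\begin{equation}\label{hyp}
D_1G\ll|G|\quad\text{and}\quad R\le|G|\le\frac{M^jN^k}{qR}\qquad\text{on }[X,3X].
\end{equation}
\begin{enumerate}[(i)]
\item If $j=0$ and $M=1$, then $\sum_{n\in I}\psi(n)e(g(n))\ll XR^{-c}$.
\item If $j\ge1$ and $M\ge R$, then, whenever $|a_m|,|b_n|\le1$,
\[
\sum_{M\le m<2M}\ \sum_{n:\,mn\in I}a_mb_n\psi(mn)e(g(mn))\ll XR^{-c}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
The sum in (i) is the sum in (ii) with $M=1$ and $a_m=b_n=1$, so we treat the two together. Let $F(m,n)$ be the summand and $\Omega$ the range of summation. On $\Omega$ we have $m\asymp M$ and $n\asymp N$, so $|\Omega|\ll X$ and we may assume that $R$ is large. Put $s=j+k$ and $\eta=R^{-1/(s+1)}$.

\emph{Step 1: shifting.} We choose real numbers $H_1,\dots,H_s\ge1/\eta$ such that
\begin{equation}\label{sides}
qH_1,H_2,\dots,H_k\le\eta N,\qquad H_{k+1},\dots,H_s\le\eta M,\qquad
\frac{qH_1\cdots H_s|G(X)|}{M^jN^k}=\eta^{-1/2}.
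\end{equation}
To see that this is possible, note that the inequalities confine each $H_i$ to an interval, which is nonempty because $R\ge\eta^{-2}$. By \eqref{hyp}, the fraction is at most $\eta^{-s}/R=\eta$ at the left endpoints and at least $\eta^sR=\eta^{-1}$ at the right endpoints. So it takes the value $\eta^{-1/2}$.

For $t$ in the box $\prod_i[0,H_i]$, put
\[
n_t=n+qt_1+t_2+\dots+t_k,\qquad m_t=m+t_{k+1}+\dots+t_s.
\]
If $(m,n)\in\Omega$, then $m_t/m$ and $n_t/n$ are $1+O(\eta)$, and $m_tn_t\in[X,3X]$. Each row and each column of $\Omega$ is an interval. Hence a translation by $(O(\eta M),O(\eta N))$ changes $\Omega$ in $O(\eta X)$ points. Averaging over the integer points $t$ of the box, we get
\[
\sum_{(m,n)\in\Omega}F(m,n)=\sum_{(m,n)\in\Omega}\Av_tF(m_t,n_t)+O(\eta X).
\]
It remains to bound the inner average by a positive power of $\eta$, for fixed $(m,n)\in\Omega$.

\emph{Step 2: Cauchy--Schwarz.} Let $\Phi(t)=g(m_tn_t)$. If $|B_i|\le1$ and $B_i(t)$ does not depend on $t_i$, then
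\begin{equation}\label{box}
\Big|\Av_tB_1(t)\cdots B_s(t)e(\Phi(t))\Big|^{2^s}\le
\Av_{t,t'}e\Big(\int_{t_1'}^{t_1}\!\!\cdots\!\int_{t_s'}^{t_s}\partial_1\cdots\partial_s\Phi\Big)
\end{equation}
(cf.\ \cite[Appendix B]{GT}). Indeed, apply the Cauchy--Schwarz inequality $s$ times. The $i$-th application removes all copies of $B_i$ and duplicates the variable $t_i$. The final phase is the alternating sum of $\Phi$ over $2^s$ vertices, which equals the integral.

The factor $a_{m_t}\psi(m_tn_t)$ does not depend on $t_1$, since $\psi$ has period $q$. The factor $b_{n_t}$ does not depend on $t_s$ (in case (i) it is $1$). So \eqref{box} applies to $\Av_tF(m_t,n_t)$. By \eqref{mixed}, \eqref{sides} and the bound $(\log|G|)'\ll1/X$,
\[
\partial_1\cdots\partial_s\Phi(t)=\frac{q\,G(m_tn_t)}{m_t^jn_t^k}=\frac{Z\,(1+O(\eta))}{H_1\cdots H_s},
\]
where $Z$ is independent of $t$ and $|Z|\asymp\eta^{-1/2}$. Therefore
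\begin{equation}\label{multi}
\Big|\Av_tF(m_t,n_t)\Big|^{2^s}\le\Av_{t,t'}e\Big(Z\prod_{i=1}^s\frac{t_i-t_i'}{H_i}\Big)+O(\eta^{1/2}).
\end{equation}

\emph{Step 3: a geometric series.} Let $\delta=\eta^{1/(2s)}$. All but a proportion $O(\delta)$ of the choices of $(t_i,t_i')_{i<s}$ satisfy $|t_i-t_i'|\ge\delta H_i$ for every $i<s$. For such a choice, the phase in \eqref{multi} is $\xi(t_s-t_s')$, where
\[
\frac1{\delta H_s}\ll|\xi|\ll\eta^{1/2}.
\]
In particular $|\xi|\le1/2$, so the average over $t_s$ is $\ll1/(H_s|\xi|)\ll\delta$. Thus $\Av_tF(m_t,n_t)\ll\delta^{1/2^s}$. Since $s\le2K$, the lemma follows.
\end{proof}

\subsection{Sums over primes and complete sums}

We now draw two consequences. From here on, $L=\log X$, and $\lambda$ stands for either the constant function $1$ or $\Lambda$.

\begin{Corollary}\label{minor}
There is $C=C(K)$ with the following property. Let $1\le j\le k\le K$, let $X$ be large, and let $q\le X^{1/4}$. Suppose that both $G=D_kg$ and $G=D_jD_kg$ satisfy
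\[
D_1G\ll|G|\quad\text{and}\quad L^C\le|G|\le\frac{X^{(j+k)/2}}{qL^C}\qquad\text{on }[X,3X].
\]
Then $\sum_{X<n\le2X}\lambda(n)\psi(n)e(g(n))\ll X/L$.
\end{Corollary}

\begin{proof}
Put $Y=L^{3/c}$ and define $C$ by $L^C=Y^{2+3/c}$. For $l\le Y^2$, apply Lemma \ref{test}(i) with $R=Y^{3/c}$ to the function $1_{l\mid n}\psi(n)$, which has period $ql$. For every interval $I\subset(X,2X]$ we obtain
\begin{equation}\label{typeI}
\sum_{n\in I,\ l\mid n}\psi(n)e(g(n))\ll XY^{-3}.
\end{equation}
Taking $l=1$ settles the case $\lambda=1$.

Let the subscripts $\le$ and $>$ denote restriction to $[1,Y]$ and to $(Y,\infty)$. From $\Lambda_>=\mu*(\Lambda_>*1)$ and $\Lambda*1=\log$ we get Vaughan's identity
\[
\Lambda_>=\mu_\le*\log\;-\;(\mu_\le*\Lambda_\le)*1\;+\;\mu_>*(\Lambda_>*1).
\]
The functions $\mu_\le*\Lambda_\le$ and $\Lambda_>*1$ are bounded in modulus by $\log$, and are supported on $[1,Y^2]$ and $(Y,\infty)$ respectively. By \eqref{typeI} and partial summation, the first two terms contribute $\ll Y^2L\cdot XY^{-3}\ll X/L$.

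The third term gives a bilinear sum over $m,n>Y$ with $X<mn\le2X$. Separate the ranges $m\le\sqrt X$ and $m>\sqrt X$, and exchange the names of $m$ and $n$ in the second. Dyadic subdivision leaves $O(L)$ sums of the shape in Lemma \ref{test}(ii), each multiplied by $O(L)$, with $Y\le M\le2\sqrt X$. Here $N=X/M\ge\sqrt X/2$, so $M^jN^k=X^jN^{k-j}\gg X^{(j+k)/2}$. The lemma therefore applies with $R=Y$, and the total is $\ll L^2XY^{-c}=X/L$.
\end{proof}

Let $m_1(\psi)$ be the mean of $\psi$ over all residues modulo $q$, and $m_\Lambda(\psi)$ its mean over the reduced residues. The next statement is a qualitative form of an estimate of Hua \cite{Hua}.

\begin{Corollary}\label{complete}
Let $\psi(n)=e\big((a_1n+\dots+a_Kn^K)/q\big)$, where $\gcd(a_1,\dots,a_K,q)=1$. Then $m_\lambda(\psi)\to0$ as $q\to\infty$, uniformly in the integers $a_i$.
\end{Corollary}

\begin{proof}
Let $q$ be large and put $R=q^{1/(4K)}$. Dirichlet's theorem gives $a_i/q=a_i'/q'+\gamma_i$ with $q'<q$ and $|\gamma_i|\le1/(q'R^3)$. Since $q'<q$, the polynomial $g=\sum_i\gamma_ix^i$ is nonzero. If $k$ is its degree, then $D_kg=k!\,\gamma_kx^k$.

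For a divisor $l\le R$ of $q$, apply Lemma \ref{test}(i) to $g$ and the $q'l$-periodic function $1_{l\mid n}\,e(\sum_ia_i'n^i/q')$. Letting $X\to\infty$, we get
\[
\frac1q\sum_{1\le b\le q,\ l\mid b}\psi(b)\ll R^{-c}.
\]
For divisors $l>R$ this bound is trivial. The case $l=1$ bounds $m_1(\psi)$. If $q$ has $\omega$ distinct prime factors, then summing against $\mu(l)$ gives $m_\Lambda(\psi)\ll(q/\phi(q))\,2^\omega R^{-c}\le4^\omega R^{-c}$. This tends to $0$, because $4^\omega=q^{o(1)}$.
\end{proof}

\section{Weighted uniform distribution along progressions and primes}\label{proof}

We now prove Theorem \ref{main}. In this section, $(y_n)$ and $\tau$ denote one of the pairs
\[
y_n=an+d,\quad\tau(x)=\frac xa\quad(a\ge1,\ d\ge0)
\qquad\text{or}\qquad
y_n=p_n^{a,d},\quad\tau(x)=\frac{x}{\phi(a)\log x}.
\]
In both cases $\tau(y_n)\sim n$, and $(\psi(y_n))$ has a Ces\`aro limit for every periodic $\psi$. For the primes, both facts follow from the prime number theorem in arithmetic progressions. Since $p_n=p_n^{1,1}$, Theorem \ref{main} can be restated as follows.

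\begin{Theorem}[Theorem \ref{main} restated]\label{main2}
Let $u\in\mathbf U$ be subpolynomial. Then $(u(y_n))$ is $w$-u.d.\ if and only if $\log W\prec u-Q$ for every $Q\in\mathbb Q[x]$.
\end{Theorem}

The proof rests on two statements. The first concerns unweighted averages.

\begin{Proposition}\label{cesaro}
Let $f\in\mathbf U$ be subpolynomial, with $\log x\prec f-Q$ for every $Q\in\mathbb Q[x]$. Then $\sum_{n\le N}e(f(y_n))=o(N)$.
\end{Proposition}

\begin{proof}
It suffices to show that every such $f$ satisfies
\[
S(X):=\sum_{X<n\le2X}\lambda(n)e(f(n))=o(X).
\]
Indeed, dyadic subdivision and partial summation then give $\sum_{n\le x}e(f(n))=o(x)$ and $\sum_{p\le x}e(f(p))=o(x/\log x)$. These bounds persist on a residue class modulo $a$, because its indicator function is a linear combination of the functions $e(bn/a)$, and $f(x)+bx/a$ again satisfies the hypothesis. Taking $x=y_N$ gives the proposition.

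Fix an integer $K\ge2$ with $f\ll x^{K/2}$. Since $D_1D_Kf\in\mathbf U$, there are two possibilities.

\smallskip
\emph{Case 1: $\log^Ax\prec D_1D_Kf$ for every $A\in\mathbb N$.} By Lemma \ref{hardy}, $D_Kf$ also outgrows every power of $\log x$. By the same lemma, both $G=D_Kf$ and $G=D_1D_Kf$ satisfy $D_1G\ll|G|\ll x^{K/2}$. Corollary \ref{minor}, with $g=f$, $\psi=1$, $q=1$ and $(j,k)=(1,K)$, gives $S(X)\ll X/L$.

\smallskip
\emph{Case 2: $D_1D_Kf\ll\log^Ax$ for some $A\in\mathbb N$.} One integration gives $f^{(K)}\ll x^{-K}\log^{A+1}x$. Integrating $K-1$ times from $\infty$, and once more from a fixed point, we find real numbers $\alpha_i$ such that
\[
f(x)=\sum_{i=1}^K\alpha_ix^i+r(x),\qquad r\in\mathbf U,\quad r\ll\log^{A+2}x.
\]
Put $B=\max(A+3,\,C+1)$, with $C$ as in Corollary \ref{minor}. Given a large $X$, let $q$ be the least positive integer with $\|q\alpha_i\|\le L^{-B}$ for all $i$. By Dirichlet's theorem and the minimality of $q$,
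\[
q\ll L^{BK},\qquad\alpha_i=\frac{a_i}q+\beta_i,\qquad|\beta_i|\le\frac1{qL^B},\qquad\gcd(a_1,\dots,a_K,q)=1.
\]
Thus $e(f(n))=\psi(n)e(g(n))$, where $\psi$ is as in Corollary \ref{complete} and $g=r+\sum_i\beta_ix^i$. Choose $k\in\{1,\dots,K\}$ to maximize $|\beta_k|(XL)^k$, and put $T=|\beta_k|X^k$. Then
\begin{equation}\label{dominant}
|\beta_i|X^i\le TL^{k-i}\qquad(1\le i\le K).
\end{equation}

Suppose first that $T\ge L^B$. The operator $D_k$ annihilates the terms $\beta_ix^i$ with $i<k$. The terms with $i>k$ are controlled by \eqref{dominant}, and $r$ is controlled by Lemma \ref{hardy}. So on $[X,3X]$ we have
\[
D_kg=k!\,\beta_kx^k+O(T/L),\qquad D_kD_kg=(k!)^2\beta_kx^k+O(T/L),
\]
and applying $D_1$ to either function gives $O(T)$. Both functions have modulus $\asymp T$, and $L^B\le T\le X^k/(qL^B)$. Corollary \ref{minor}, with $j=k$, gives $S(X)\ll X/L$.

Suppose now that $T<L^B$. Then $g'\ll L^{B+K}/X$ on $[X,2X]$, by \eqref{dominant} and Lemma \ref{hardy}. For $x$ in this interval,
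\[
\sum_{n\le x}\lambda(n)\psi(n)=m_\lambda(\psi)\,x+O(XL^{-B-K-1}).
\]
This is clear for $\lambda=1$. For $\lambda=\Lambda$ it follows by summing the Siegel--Walfisz theorem over the $q\ll L^{BK}$ residue classes. Partial summation yields
\[
S(X)=m_\lambda(\psi)\int_X^{2X}e(g(x))\,dx+O(X/L).
\]
If some $\alpha_i$ is irrational, then $q\to\infty$ as $X\to\infty$, so $m_\lambda(\psi)\to0$ by Corollary \ref{complete}. If every $\alpha_i$ is rational, then $g=r$ for large $X$, and $|xr'(x)|\to\infty$ by the hypothesis and \eqref{hospital}. The integral is then $o(X)$, by \eqref{parts} with $v=1/r'$. In either event $S(X)=o(X)$.
\end{proof}

The second statement deals with the weights.

\begin{Lemma}\label{weights}
Let $\rho\in\mathbf U$ satisfy $\rho\ll\log x$, and put $\kappa=\lim_{x\to\infty}\rho(x)/\log W(x)$. If a complex sequence $(z_n)$ has Ces\`aro limit $z$, then
\[
\frac1{W(N)}\sum_{n\le N}w(n)\,z_n\,e(\rho(n))=\frac{z\,e(\rho(N))}{1+2\pi i\kappa}+o(1),
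\]
where the fraction on the right is read as $0$ when $\kappa=\pm\infty$.
\end{Lemma}

\begin{proof}
Let $F=w\,e(\rho)$, and start all sums and integrals at a fixed large $x_0$. Since $w$ is non-increasing, we have $Nw(N)\ll W(N)$ and
\[
\int_{x_0}^Nx|w'|\,dx=-\int_{x_0}^Nxw'\,dx\le W(N)+O(1).
\]
Also $\rho'\ll1/x$ by \eqref{hospital}. Hence $N|F(N)|+\int_{x_0}^Nx|F'|\,dx\ll W(N)$. As $\sum_{n\le x}z_n=zx+o(x)$, partial summation gives
\[
\sum_{n\le N}z_nF(n)=z\int_{x_0}^NF\,dx+o(W(N)).
\]

By L'Hospital's rule, $\rho'W/w\to\kappa$. If $\kappa$ is finite, then $(We(\rho))'=(1+2\pi i\kappa+o(1))F$, and integrating this gives the result. If $\kappa$ is infinite, then $w/\rho'$ is $o(W)$, and it is eventually monotone because it lies in $\mathbf U$. So $\int_{x_0}^NF\,dx=o(W(N))$, by \eqref{parts} with $v=w/\rho'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We first evaluate the weighted averages of $e(f(y_n))$ when
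\begin{equation}\label{slow}
f=Q+r,\qquad Q\in\mathbb Q[x],\quad r\in\mathbf U,\quad r\ll\log x.
\end{equation}
Put $\rho=r\circ\tau^{-1}$, and let $\mathbf H$ be a maximal Hardy field containing $r$. The germs $v\circ\tau^{-1}$ with $v\in\mathbf H$ form a Hardy field, since $(v\circ\tau^{-1})'=(v'/\tau')\circ\tau^{-1}$. Thus $\rho\in\mathbf U$. As $\log\tau(x)\sim\log x$, we have $\rho\ll\log x$, and so $\rho'\ll1/x$. Since $\tau(y_n)\sim n$, it follows that
\[
r(y_n)=\rho(\tau(y_n))=\rho(n)+o(1).
\]
Next, $W\ll x$, so $\log W(x)/\log^2x$ is a positive element of $\mathbf H$ tending to $0$. It therefore eventually decreases, and
\[
1\le\frac{\log W(x)}{\log W(\tau(x))}\le\frac{\log^2x}{\log^2\tau(x)}\longrightarrow1.
\]
Hence $\rho/\log W$ and $r/\log W$ have the same limit. Finally, $e(Q(\cdot))$ is periodic on $\mathbb Z$, so $z_n=e(Q(y_n))$ has a Ces\`aro limit $z$. Lemma \ref{weights} now gives
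\begin{equation}\label{formula}
\lim_{N\to\infty}\Big|\frac1{W(N)}\sum_{n\le N}w(n)e(f(y_n))\Big|=\frac{|z|}{|1+2\pi i\kappa|},
\qquad\kappa=\lim_{x\to\infty}\frac{r(x)}{\log W(x)}.
\end{equation}

Suppose that $\log W\prec u-Q$ for every $Q\in\mathbb Q[x]$. For each integer $h\ne0$, the function $f=hu$ has the same property. If $f$ has the form \eqref{slow}, then $\kappa=\pm\infty$ and the limit \eqref{formula} is $0$. Otherwise $e(f(y_n))$ has Ces\`aro limit $0$ by Proposition \ref{cesaro}, and its weighted averages tend to $0$ by Lemma \ref{weights} with $\rho=0$. By Weyl's criterion, $(u(y_n))$ is $w$-u.d.

Conversely, suppose that $u-Q_0\ll\log W$ for some $Q_0\in\mathbb Q[x]$. Choose $h\in\mathbb N$ with $hQ_0\in\mathbb Z[x]$. Then $f=hu$ has the form \eqref{slow} with $Q=hQ_0$. Here $z=1$ and $\kappa$ is finite, so the limit \eqref{formula} is positive. By Weyl's criterion, $(u(y_n))$ is not $w$-u.d.
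\end{proof}

\end{document}
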